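\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Extremal Problem}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[From the inscribed ball to eigenvalue expansions]{From the inscribed ball to eigenvalue expansions: the sine kernel on convex domains}
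\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the largest eigenvalues of the $d$-dimensional sine kernel operator on a large convex domain approach $1$. No commuting differential operator and no Riemann-Hilbert problem is known in this setting. For every convex domain of inradius $s$ we compute $1-\lambda_0$ up to a factor depending only on $d$; its exponential part is $\e^{-2s}$. For dilates of any convex polytope, and of a generic smooth convex body, we obtain $1-\lambda_i$ up to a factor $1+o(1)$ for each fixed $i$. The answer depends only on the points where the inscribed ball touches the boundary and on the curvatures there. For generic planar domains it is explicit. Transition asymptotics for $\det(I-\gamma K)$ as $\gamma\uparrow1$ follow. The proofs use a Klein-Gordon equation with imaginary mass.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
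Free fermions in $\R^d$ at zero temperature form a determinantal point process \cite{TSZ} with kernel
\begin{equation}\label{kernel}
K(x,y)=\frac{1}{(2\pi)^d}\int_{|\xi|<1}\e^{\im\xi\cdot(x-y)}\,\d\xi .
\end{equation}
For $d=1$ this is the sine kernel of random matrix theory. Given a bounded open set $J$, let $1>\lambda_0(J)\geq\lambda_1(J)\geq\ldots>0$ be the eigenvalues of $K$ on $L^2(J)$. Put $D(J;\gamma)=\det(I-\gamma K)|_{L^2(J)}$, and let $E(n;J)$ be the probability that $J$ contains exactly $n$ particles. With $v=-\ln(1-\gamma)$,
\begin{equation}\label{product}
\frac{D(J;\gamma)}{D(J;1)}=\prod_{i\geq0}\big(1+\e^{-v}\rho_i\big)=\sum_{n\geq0}\e^{-nv}\frac{E(n;J)}{E(0;J)},\qquad \rho_i=\frac{\lambda_i}{1-\lambda_i}.
\end{equation}
Hence the small numbers $1-\lambda_i$ govern the behavior of an almost empty region. They also solve Slepian's concentration problem \cite{S,SW}. Writing $\hat u(\xi)=\int u(x)\e^{-\im\xi\cdot x}\d x$, we have
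\begin{equation}\label{maxmin}
\rho_i=\max_{\substack{\mathcal{V}\subset L^2(J)\\ \dim\mathcal{V}=i+1}}\ \min_{0\neq u\in\mathcal{V}}\frac{I_-(u)}{I_+(u)},\qquad
I_-(u)=\int_{|\xi|<1}|\hat u|^2\d\xi,\quad I_+(u)=\int_{|\xi|>1}|\hat u|^2\d\xi .
\end{equation}

Intervals and balls are well understood. For $J=(-s,s)$ and fixed $i$, Fuchs \cite{Fu} proved
\begin{equation}\label{fuchs}
1-\lambda_i=\frac{\sqrt\pi}{i!}\,2^{3i+2}s^{i+\frac12}\e^{-2s}\big(1+o(1)\big),\qquad s\to\infty .
\end{equation}
On a ball of radius $s$, the spherical harmonics of degree $l$ reduce $K$ to the Bessel kernel operator of order $a=l+\frac d2-1$, whose eigenvalues satisfy
\begin{equation}\label{bessel}
1-\lambda_i^{(a)}=\frac{\pi\,2^{4i+2a+3}}{i!\,\Gamma(1+a+i)}\,s^{2i+1+a}\e^{-2s}\big(1+o(1)\big).
\end{equation}
Slepian \cite{S} and Tracy and Widom \cite{TW} derived \eqref{bessel} formally from a commuting differential operator. Bothner \cite{B} proved it, along with its Airy analogue, by a method designed to dispense with such operators. He analyzed $D(J;\gamma)$ as $\gamma\uparrow1$ through a Riemann-Hilbert problem and read off the factors in \eqref{product}. The confluent hypergeometric kernel has since been treated in the same way \cite{DYZ}.

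Both methods are one-dimensional, and for a general domain in $\R^d$ neither is available. Much is known there about the eigenvalues in the transition from $1$ to $0$, see \cite{So,KL,A}. At the top of the spectrum one has bounds $\e^{-Cs}\leq1-\lambda_0(s\Omega)\leq\e^{-cs}$ with non-matching constants, cf. \cite{J,KL}. If $\Omega$ is convex and centrally symmetric, comparison with a ball and a slab identifies the exponent, but this fails already for a triangle. We know of no analogue of \eqref{fuchs} for the kernel \eqref{kernel} on any bounded convex domain other than a ball. This paper supplies such formul\ae\ in every dimension.

\subsection{Results for convex domains}
Our first result needs no regularity and is uniform in the domain.

\begin{theo}\label{thm:all}
There are $s_0,C>0$, depending only on $d$, such that for every bounded convex open set $J\subset\R^d$ with inradius $s\geq s_0$,
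\begin{equation*}
\frac1C\,\frac{s^{\frac d2}\e^{-2s}}{\Lambda}\leq1-\lambda_0(J)\leq C\,\frac{s^{\frac d2}\e^{-2s}}{\Lambda},\qquad
\Lambda=\max_{z\in\R^d}\big|\{x\in J:\ |x-z|<\sqrt s,\ \dist(x,\partial J)\geq s-1\}\big| .
\end{equation*}
\end{theo}

For exact asymptotics we take $J=s\Omega$. Here $\Omega$ is bounded, open and convex, and is normalized so that the unit ball about the origin is a largest ball in $\Omega$. The \emph{contact set} is $Z=\partial\Omega\cap S^{d-1}$. Since the ball cannot be enlarged, $0\in\conv Z$. The spectrum takes two different forms, according to whether or not $0$ is an interior point. The positive constants $c_{n,j}(Z)$ and $C_Z=c_{0,1}(Z)$ below are defined in Extremal Problem \ref{master}.

\begin{theo}\label{thm:full}
Suppose that $0$ is an interior point of $\conv Z$. Fix $n\in\mathbb{Z}_{\geq0}$ and $1\leq j\leq\binom{n+d-1}{n}$, and let $i=\binom{n+d-1}{d}+j-1$. Then, as $s\to\infty$,
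\begin{equation*}
1-\lambda_i(s\Omega)=c_{n,j}(Z)\,s^{n+\frac d2}\e^{-2s}\big(1+o(1)\big).
\end{equation*}
\end{theo}

Every index $i$ is of this form. Note that the shape of $\Omega$ enters only through $Z$.

Next, suppose that $Z=\{p_0,\ldots,p_k\}$ spans a subspace $V$ of dimension $k<d$, and that $\sum b_lp_l=0$ with $b_l>0$ and $\sum b_l=1$. Suppose also that $\partial\Omega$ is $C^2$ near each $p_l$, and that the eigenvalues of its second fundamental form $\kappa_l$ at $p_l$ lie in $(0,1)$. We then call the contact \emph{nondegenerate of rank $k$}. The form $\kappa_l$ acts on $p_l^\perp\supset V^\perp$. Let $a_1,\ldots,a_{d-k}$ be the eigenvalues of
\begin{equation}\label{defA}
A=\text{the compression of }\ \sum_{l=0}^kb_l\,\kappa_l(I-\kappa_l)^{-1}\ \text{ to }V^\perp,
\end{equation}
and let $\mu_0\geq\mu_1\geq\ldots$ list, with multiplicity, the numbers
\begin{equation*}
\prod_{j=1}^{d-k}q_j^{2n_j+1},\qquad n_j\in\mathbb{Z}_{\geq0},\qquad q_j=\sqrt{1+a_j}-\sqrt{a_j}.
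\end{equation*}

\begin{theo}\label{thm:low}
If the contact is nondegenerate of rank $k<d$, then for every fixed $i$, as $s\to\infty$,
\begin{equation}\label{lowres}
1-\lambda_i(s\Omega)=\frac{C_Z}{\mu_i}\,s^{\frac k2}\e^{-2s}\big(1+o(1)\big),
\end{equation}
and moreover $\sum_i\big|C_Zs^{\frac k2}\e^{-2s}\rho_i-\mu_i\big|\to0$.

If instead $\Omega$ is a polytope whose incenters fill a set of dimension $d-k>0$, and the origin lies in the relative interior of that set, then \eqref{lowres} holds with $\mu_i=1$ for all $i$.
\end{theo}

For two or three contact points we evaluate the constant.

\begin{theo}\label{thm:const}
If $Z$ consists of two antipodal points, then $C_Z=4\sqrt\pi$. If $Z$ consists of the points where a triangle with angles $\alpha_0,\alpha_1,\alpha_2$ touches its incircle, then
\begin{equation}\label{triangle}
C_Z=4\pi^3\prod_{j=0}^2\frac{1}{\Gamma(\frac{\alpha_j}{\pi})\cos\frac{\alpha_j}{2}} .
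\end{equation}
\end{theo}

\begin{remark}
For the ellipse with semi-axes $s$ and $bs$, $b>1$, we obtain
\begin{equation*}
1-\lambda_i=4\sqrt{\pi s}\,\Big(\frac{b+1}{b-1}\Big)^{i+\frac12}\e^{-2s}\big(1+o(1)\big).
\end{equation*}
Thus the powers $s^i$ in \eqref{fuchs} give way to a geometric progression. For the equilateral triangle of inradius $s$ we obtain $1-\lambda_0\sim C_Z\,s\,\e^{-2s}$ with $C_Z\approx9.93$, compared with $8\pi$ for its incircle. For triangles, all $c_{n,j}(Z)$ can be computed from the explicit kernel \eqref{szego}.
\end{remark}

We now use \eqref{product} in the direction opposite to \cite{B}.

\begin{cor}\label{cor:det}
Fix $\chi\in\R$ and let $s\to\infty$. Under the hypothesis of Theorem \ref{thm:full}, uniformly for $v\geq2s-\chi\ln s$,
\begin{equation*}
D(s\Omega;\gamma)=D(s\Omega;1)\prod_{0\leq n\leq\chi-\frac d2}\ \prod_j\bigg(1+\frac{s^{-n-\frac d2}\e^{2s-v}}{c_{n,j}(Z)}\bigg)\big(1+o(1)\big).
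\end{equation*}
For nondegenerate contact of rank $k<d$, uniformly for $v\geq2s-\frac k2\ln s-\chi$,
\begin{equation*}
D(s\Omega;\gamma)=D(s\Omega;1)\prod_{i=0}^\infty\Big(1+\frac{\mu_i}{C_Z}s^{-\frac k2}\e^{2s-v}\Big)\big(1+o(1)\big).
\end{equation*}
If in addition $k=d-1$, then for fixed $n$, with $q=q_1$,
\begin{equation*}
\frac{E(n;s\Omega)}{E(0;s\Omega)}=\frac{q^{n^2}}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}\bigg(\frac{\e^{2s}}{C_Zs^{k/2}}\bigg)^n\big(1+o(1)\big).
\end{equation*}
\end{cor}

In the first case each Stokes curve $v=2s-(n+\frac d2)\ln s$ brings in finitely many factors, as in \cite{B}. In the second, infinitely many factors appear on the very first curve.

\subsection{The extremal problem on the hyperboloid}
For a function $\beta(x,t)$ of space and time we write
\begin{equation*}
\hat\beta(\xi,\omega)=\iint\beta(x,t)\e^{-\im\xi\cdot x+\im\omega t}\,\d x\,\d t,\qquad
\|\hat\beta\|^2=\sum_\pm\int_{|\xi|>1}\big|\hat\beta\big(\xi,\pm\sqrt{|\xi|^2-1}\,\big)\big|^2\d\xi .
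\end{equation*}
The following problem does not involve $s$. It takes the place of the Riemann-Hilbert problem.

\begin{problem}\label{master}
Let $Z\subset S^{k-1}$ be compact, with $0$ in the interior of $\conv Z\subset\R^k$, and let
\begin{equation*}
\cC_Z=\{(x,t)\in\R^{k+1}:\ t\geq x\cdot p\ \text{ for all }p\in Z\}.
\end{equation*}
For a homogeneous polynomial $P=\sum_{|\nu|=n}P_\nu\xi^\nu$, determine
\begin{equation*}
N_n(P)=\inf\Big\{\|\hat\beta\|^2:\ \beta\in C_c^\infty(\operatorname{int}\cC_Z),\ \ \hat\beta\big(\xi,\im\sqrt{1-|\xi|^2}\,\big)=P(\xi)+\cO(|\xi|^{n+1})\text{ as }\xi\to0\Big\}.
\end{equation*}
\end{problem}

We shall see that $N_n$ is a positive definite Hermitian form. The numbers $c_{n,1}(Z)\leq c_{n,2}(Z)\leq\ldots$ are its eigenvalues relative to
\begin{equation*}
M_n(P)=\pi^{\frac k2}2^{-n}\sum_{|\nu|=n}\nu!\,|P_\nu|^2 .
\end{equation*}
In Theorem \ref{thm:low} the problem is posed in the span of $Z$.

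Our method starts from the equation $\cL U=0$, where $\cL=\partial_t^2-\Delta-1$. Its solutions grow at frequencies $|\xi|<1$, oscillate at $|\xi|>1$, and propagate at unit speed. A source at the center of a ball of radius $s$ therefore produces a function supported in that ball with $I_-/I_+\approx\e^{2s}$. The main task is to show that nothing does better. Here convexity enters: each supporting hyperplane of $J$ lifts to a characteristic hyperplane of $\cL$, and across such a hyperplane $\cL$ can be inverted without exponential growth.

Several ingredients have predecessors. The function $\cos(s\sqrt{\xi^2-1})$ is a classical extremal function in one dimension \cite{Lo}. The reduction to a Hardy space problem, including the factor two handled in Lemma \ref{lem:two}, is modelled on the Szeg\H{o}--Widom theory of polynomials on arcs \cite{W}. Lemma \ref{lem:id} is an integral formula of Cauchy--Weil type \cite{We}. When $Z$ is the whole sphere, the underlying complex domain is the de Sitter tuboid of \cite{BM}.

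\subsection{Generic and non-generic domains}
Theorems \ref{thm:full} and \ref{thm:low} cover all convex polytopes, see Subsection \ref{ss:poly}. They also cover an open dense set of smooth bodies with positive curvature. For density, choose a minimal $Z'\subset Z$ with $0\in\conv Z'$, and add to the support function a small smooth function which is positive off $Z'$ and has nondegenerate zeros on $Z'$. The resulting configuration is stable by the implicit function theorem. By linear changes of variables and Fourier duality, the results apply whenever one of the two sets, in space or in frequency, is an ellipsoid and the other is convex.

For the remaining degenerate bodies we prove only Theorem \ref{thm:all}. We give no rates for the errors $o(1)$, and we do not evaluate $D(J;1)$ itself.

\subsection{Outline of paper}
Section \ref{s:kg1} constructs trial functions and proves the basic a priori estimate. Theorems \ref{thm:all} and \ref{thm:full} follow in Sections \ref{s:all} and \ref{s:full}. Section \ref{s:kg2} describes our Hardy space by conditions that survive weak limits. This is used in Section \ref{s:low} to prove Theorem \ref{thm:low}. Corollary \ref{cor:det} is derived in Section \ref{s:det}, and Theorem \ref{thm:const} in Appendix \ref{app}.

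\section{Klein-Gordon analysis associated with $K$ -- part 1}\label{s:kg1}
The symbol of $\cL$ is $m(\xi,\omega)=|\xi|^2-\omega^2-1$. We give the hyperboloid $\Sigma=\{m=0\}\subset\R^{d+1}$ the measure $\d\xi$ on each of its halves $\pm\omega>0$, so that $\|\cdot\|$ is the norm of $L^2(\Sigma)$. We also write
\begin{equation*}
\sigma=\sigma(\xi)=\sqrt{1-\xi\cdot\xi},\qquad \check g(\xi,\omega)=\hat g(-\xi,-\omega),\qquad \epsilon_p(\xi,\omega)=\sgn\Big(1-\frac{\xi\cdot p}{\omega}\Big).
\end{equation*}
In this section and the next, constants depend only on $d$.

\subsection{Tents and trial functions}
Let $\mathcal N\subset S^{d-1}$ be compact, let $c\geq0$ be continuous on $\mathcal N$, and put
\begin{equation*}
\tau(x)=\max_{p\in\mathcal N}\big(x\cdot p-c(p)\big),\qquad \cT=\{(x,t):t\geq\tau(x)\},\qquad Y=\{x:\tau(x)\leq1\}.
\end{equation*}
We call $\cT$ a \emph{tent} with \emph{core} $Y$ if $\tau\geq0$ and $Y$ is bounded. Then $\tau(0)=0$, and $Y$ contains the unit ball but no larger ball. We need two examples. One is the cone $\cC_Z$. The other belongs to a convex set $J$ with inradius $s>1$, incenter $0$ and support function $h_J$: take $\mathcal N=S^{d-1}$ and $c=h_J-s$, and call the result $\cT_J$. In this case $\overline J=\{\tau\leq s\}$, and $\tau=s-\dist(\cdot,\partial J)$ on $J$.

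Let $\cH(\cT)$ be the closure in $L^2(\Sigma)$ of $\{\hat\beta:\beta\in C_c^\infty(\operatorname{int}\cT)\}$, and let $\cH_Z=\cH(\cC_Z)$. Call a distribution $\beta$ \emph{admissible} if it has compact support in $\cT$ and $\|\hat\beta\|<\infty$. Convolving it with an approximate identity supported in $\{t>|x|\}$ gives functions in $C_c^\infty(\operatorname{int}\cT)$, whose transforms tend to $\hat\beta$ in $L^2(\Sigma)$ and at every complex point. Thus $\hat\beta\in\cH(\cT)$, and it suffices to prove the statements below for smooth $\beta$.

We pass between $L^2(J)$ and $\cH(\cT_J)$ in both directions. If $u\in L^2(J)$, then $u(x)\delta(t-s)$ is admissible, with transform
\begin{equation}\label{Fu}
F=\hat u(\xi)\e^{\im s\omega},\qquad \|F\|^2=2I_+(u).
\end{equation}
Conversely, let $\beta\in C_c^\infty$ be supported in $\cT_J\cap\{t\leq s\}$, and define $u_\beta$ by
\begin{equation}\label{trial}
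\hat u_\beta(\xi)=\hat\beta(\xi,\omega)\e^{-\im s\omega}+\hat\beta(\xi,-\omega)\e^{\im s\omega},\qquad\omega^2=|\xi|^2-1 .
\end{equation}
That is, $u_\beta=2\int\cos\big((s-t)\sqrt{-\Delta-1}\,\big)\beta(\cdot,t)\,\d t$. Solutions of $\cL U=0$ propagate at unit speed and $\tau$ is $1$-Lipschitz, so $u_\beta\in L^2(J)$. For $|\xi|<1$,
\begin{equation}\label{trialcap}
\hat u_\beta(\xi)=\e^{s\sigma}\hat\beta(\xi,\im\sigma)+\e^{-s\sigma}\hat\beta(\xi,-\im\sigma).
\end{equation}

\begin{lem}\label{lem:two}
For $G\in L^2(\Sigma)$, as $s\to\infty$,
\begin{equation}\label{RL}
\int_{|\xi|>1}\big|G(\xi,\omega)\e^{-\im s\omega}+G(\xi,-\omega)\e^{\im s\omega}\big|^2\d\xi\to\|G\|^2 .
\end{equation}
If $I_+(u_s)\leq1$ and $\hat u_s\e^{\im s\omega}\to F$ weakly in $L^2(\Sigma)$ along a sequence $s\to\infty$, then $\|F\|\leq1$.
\end{lem}
\begin{proof}
The cross term in \eqref{RL} tends to zero by the Riemann-Lebesgue lemma. The scalar product $\langle\hat u_s\e^{\im s\omega},G\rangle$ equals the scalar product over $|\xi|>1$ of $\hat u_s$ with the function in \eqref{RL}. Hence $|\langle F,G\rangle|\leq\|G\|$.
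\end{proof}

\subsection{Integral identity}
\begin{lem}\label{lem:id}
Let $\cT$ be a tent, take finitely many $p_j\in\mathcal N$, and put $\ell_j=t-x\cdot p_j+c(p_j)$. Let $\phi$ and $g_j$ be Schwartz functions with $\cL\phi=\sum_jg_j$ and $\operatorname{supp}g_j\subset\{\ell_j\leq0\}$. Then for admissible $\beta$,
\begin{equation}\label{identity}
\iint\beta\,\partial_t\phi\,\d x\,\d t=\frac{1}{4(2\pi)^d}\sum_j\int_\Sigma\epsilon_{p_j}\,\hat\beta\,\check g_j\,\d\xi .
\end{equation}
\end{lem}
\begin{proof}
The product $H_j=\hat\beta\check g_j$ is the transform of a Schwartz function supported in $\{t\geq x\cdot p_j\}$. So on each line $z\mapsto(\xi+zp_j,\omega+z)$ it extends holomorphically to $\Im z>0$, with rapid decay. On this line $\omega-\xi\cdot p_j$ is constant, and since $|p_j|=1$ the symbol is the affine function $m-2z(\omega-\xi\cdot p_j)$. Put $e_j=\sgn(\omega-\xi\cdot p_j)$ and let $\delta>0$. If $e_j\neq0$, then $m-\im\delta e_j$ has no zero on the line for $\Im z\geq0$. By Cauchy's and Fubini's theorems, $H_j/(m-\im\delta e_j)$ has integral zero over $\R^{d+1}$. Summing over $j$ and using $\sum H_j=m\hat\beta\check\phi$, we get
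\begin{equation*}
\iint\frac{m^2}{m^2+\delta^2}\,\hat\beta\check\phi\,\d\xi\,\d\omega+\im\sum_j\iint\frac{\delta}{m^2+\delta^2}\,e_jH_j\,\d\xi\,\d\omega=0 .
\end{equation*}
Let $\delta\downarrow0$. The level sets of $m$ near $0$ are dilates of $\Sigma$, and $e_j$ is invariant under dilations. The coarea formula therefore gives
\begin{equation*}
(2\pi)^{d+1}\iint\beta\phi\,\d x\,\d t+\im\pi\sum_j\int_\Sigma e_j\hat\beta\check g_j\,\frac{\d\xi}{2|\omega|}=0 .
\end{equation*}
Now replace $\beta$ by $\partial_t\beta$, whose transform is $-\im\omega\hat\beta$.
\end{proof}

\subsection{A priori estimate}
\begin{prop}\label{prop:apriori}
Let $\cT$ be a tent with core $Y$. Then $Y$ lies in a slab of width $2d$. There are sets $Y_t$, empty for $t<-d$, and contained both in a translate of $d(1+|t|)Y$ and in $d(1+|t|)(Y-Y)$, with the following property. Suppose $\cL U=0$ and that $U$ and all its derivatives decay exponentially in $t$ on $\{x\in Y_t\}$. Then for admissible $\beta$,
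\begin{equation}\label{apriori}
\Big|\iint\beta\,\partial_tU\,\d x\,\d t\Big|\leq C\|\hat\beta\|\int_{-d}^\infty\big\||U|+|\nabla_{x,t}U|\big\|_{L^2(Y_t)}\,\d t .
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal E\subset Y$ be the ellipsoid of maximal volume, and for a moment use coordinates in which it is the unit ball. By John's theorem \cite{Jo,Ba} there are at most $d(d+3)/2$ points $x_j\in\partial\mathcal E\cap\partial Y$ and weights $w_j>0$ with $\sum w_jx_j=0$ and $\sum w_jx_j\otimes x_j=I$. If $x\cdot x_j\leq1$ for all $j$, then
\begin{equation*}
0\leq\sum w_j(1-x\cdot x_j)(|x|+x\cdot x_j)=d|x|-|x|^2,
\end{equation*}
so $|x|\leq d$.

Return to the original coordinates. At each $x_j$ some constraint $x\cdot p_j\leq c(p_j)+1$ is active, and its boundary must be the tangent plane of $\mathcal E$ at $x_j$. Define
\begin{equation*}
Y_t=\{x:\ x\cdot p_j\leq c(p_j)+1+t\ \text{ for all }j\}.
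\end{equation*}
Then $0\in Y\subset Y_0$, and $Y_0$ lies in a translate of $d\mathcal E$. As $Y$ contains no ball of radius greater than $1$, the ellipsoid $\mathcal E$ has a semi-axis of length at most $1$. Hence $Y_0$ lies in a slab of width $2d$. It follows that $Y_t=\emptyset$ for $t<-d$. Since $c\geq0$, we also have $Y_t\subset(1+|t|)Y_0$, which gives both inclusions.

Fix a smooth $\vartheta:\R\to[0,1]$ which equals $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. The function $\phi=U\prod_j\vartheta(\ell_j)$ is Schwartz, equals $U$ on $\cT$, and is supported in $\{x\in Y_t\}$. Every term of $\cL\phi$ contains a factor $\vartheta'(\ell_j)$ or $\vartheta''(\ell_j)$. So $\cL\phi=\sum g_j$ as in Lemma \ref{lem:id}, with $|g_j|\leq C(|U|+|\nabla_{x,t}U|)$. Finally, Minkowski's inequality and Plancherel's theorem give $\|\check g_j\|\leq C\int\|g_j(\cdot,t)\|_{L^2}\,\d t$.
\end{proof}

The choice $U=\e^{-\im\xi\cdot x-\sigma t}$ yields the following.

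\begin{cor}\label{cor:cont}
Let $\xi\in\mathbb{C}^d$ satisfy $|\xi|\leq2$, $\Re\sigma>0$ and $4d\max_{x\in Y}|x\cdot\Im\xi|\leq\Re\sigma$. Then $\hat\beta\mapsto\hat\beta(\xi,\im\sigma)$ extends to a bounded functional $F\mapsto F^\circ(\xi)$ on $\cH(\cT)$, and
\begin{equation}\label{cont}
|F^\circ(\xi)|\leq C(\Re\sigma)^{-2-\frac d2}\,|Y|^{\frac12}\,\|F\| .
\end{equation}
\end{cor}

In particular $F^\circ$ is holomorphic near $0$, and its Taylor coefficients are bounded functionals of $F$. Any finite Taylor polynomial is attained by some $\beta\in C_c^\infty(\operatorname{int}\cT)$: choose one with $\hat\beta(0,\im)\neq0$ and apply differential operators in $x$. Consequently $N_n(P)$ equals the minimum of $\|F\|^2$ over all $F\in\cH_Z$ with $F^\circ=P+\cO(|\xi|^{n+1})$, and $N_n$ is a positive definite Hermitian form. For $F$ as in \eqref{Fu},
\begin{equation}\label{ucap}
\hat u(\xi)=\e^{s\sigma}F^\circ(\xi),\qquad \e^{2s\sigma}\leq\e^{2s-s|\xi|^2},\qquad|\xi|<1 .
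\end{equation}

\section{Proof of Theorem \ref{thm:all}}\label{s:all}
Put an incenter of $J$ at the origin and let $Y$ be the core of $\cT_J$. Then $\Lambda=\max_z|Y\cap B(z,\sqrt s)|$, and $\Lambda\geq|B(0,1)|$. It suffices to show that $\rho_0$ is comparable to $\Lambda s^{-d/2}\e^{2s}$.

For the lower bound, let $f$ be the indicator function of a set $Y\cap B(z,\sqrt s)$ of volume $\Lambda$, and let $\hat u=\hat f\cos\big((s-1)\sqrt{|\xi|^2-1}\,\big)$. Then $u\in L^2(J)$ and $I_+(u)\leq(2\pi)^d\Lambda$. For $|\xi|\leq s^{-1/2}$ we have $|\hat f|\geq\Lambda\cos1$ and $\cosh((s-1)\sigma)\geq\frac12\e^{s-2}$. Hence $I_-(u)\geq C^{-1}\Lambda^2s^{-d/2}\e^{2s}$.

For the upper bound, let $u\in L^2(J)$. We first remove a thin shell. By convexity $J\subset sY$, so $J$ lies in a slab of width $2ds$. On each line in $\xi$-space orthogonal to this slab, $\sup|\hat u|^2\leq Cs\int|\hat u|^2$. Such a line meets $\{0<\sigma<s^{-2}\}$ in a set of length at most $2s^{-2}$. Therefore
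\begin{equation}\label{shell}
\int_{0<\sigma<s^{-2}}|\hat u|^2\d\xi\leq\frac Cs\big(I_-(u)+I_+(u)\big).
\end{equation}

Now let $f\in C_c^\infty(\{\sigma>s^{-2}\})$. We apply \eqref{apriori} to $\beta=u(x)\delta(t-s)$ and
\begin{equation*}
U(x,t)=\int f(\xi)\,\sigma^{-1}\e^{(s-t)\sigma-\im\xi\cdot x}\,\d\xi .
\end{equation*}
The left side of \eqref{apriori} is $|\int\hat uf\,\d\xi|$. To estimate the right side, tile $\R^d$ by cubes of side $\sqrt s$. Each cube meets $Y_t$ in volume at most $C(1+|t|)^d\Lambda$. Sobolev's inequality on the cubes gives
\begin{equation*}
\big\||U|+|\nabla_{x,t}U|\big\|_{L^2(Y_t)}\leq C(1+|t|)^{\frac d2}\Lambda^{\frac12}s^{-\frac d4}\,\|f\|_{L^2}\sup_{\sigma>s^{-2}}\Big(\sigma^{-1}\e^{(s-t)\sigma}\big(1+s|\xi|^2\big)^{\frac d2}\Big).
\end{equation*}
For $t\geq-d$, the supremum over $\sigma\geq\frac12$ is at most $C\e^{s-t/2}$. The supremum over $s^{-2}<\sigma<\frac12$ is at most $Cs^{2+d/2}\e^{s/2-t/s^2}$. Integrating in $t$, we find
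\begin{equation*}
\Big|\int\hat uf\,\d\xi\Big|\leq C\Lambda^{\frac12}s^{-\frac d4}\e^{s}\,\|f\|_{L^2}\,I_+(u)^{\frac12}.
\end{equation*}
Since $f$ is arbitrary, this and \eqref{shell} give $I_-(u)\leq C\Lambda s^{-d/2}\e^{2s}I_+(u)$ for $s\geq s_0$. \qed

\section{Proof of Theorem \ref{thm:full}}\label{s:full}
From now on $J=s\Omega$, and constants may depend on $\Omega$ and on the fixed indices. Let $h\geq1$ be the support function of $\Omega$ on $S^{d-1}$, so that $Z=\{h=1\}$. The tent $\cT_J$ is given by
\begin{equation}\label{taus}
\tau_s(x)=\max_{|p|=1}\big(x\cdot p-s(h(p)-1)\big),
\end{equation}
which decreases locally uniformly to $\max_{p\in Z}x\cdot p$ as $s\to\infty$. Thus $\cT_J\subset\cC_Z$, and every compact subset of $\operatorname{int}\cC_Z$ lies in $\cT_J\cap\{t\leq s\}$ for large $s$. The norms of the monic Hermite polynomials show that
\begin{equation}\label{hermite}
M_n(P)=\min_{\deg R<n}\int_{\R^d}|P+R|^2\e^{-|\zeta|^2}\d\zeta ,
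\end{equation}
and the minimum is attained when $P+R$ is orthogonal to all polynomials of degree less than $n$. These form a space of dimension $\binom{n+d-1}{d}$. We must prove that $s^{n+d/2}\e^{-2s}\rho_i\to1/c_{n,j}$.

\subsection{Lower bound}
Let $P$ range over the span of the first $j$ eigenvectors of $N_n$ relative to $M_n$. Given $\varepsilon>0$, choose $\beta_P\in C_c^\infty(\operatorname{int}\cC_Z)$, linear in $P$, with
\begin{equation*}
\hat\beta_P(\xi,\im\sigma)=P(\xi)+\cO(|\xi|^{n+1}),\qquad\|\hat\beta_P\|^2\leq(c_{n,j}+\varepsilon)M_n(P).
\end{equation*}
For $|\nu|<n$ choose $\beta_\nu\in C_c^\infty(\operatorname{int}\cC_Z)$ with $\hat\beta_\nu(\xi,\im\sigma)=\xi^\nu+\cO(|\xi|^{n+1})$. For $R=\sum_{|\nu|<n}R_\nu\zeta^\nu$ put
\begin{equation*}
\beta=\beta_P+\sum_{|\nu|<n}R_\nu s^{\frac12(|\nu|-n)}\beta_\nu .
\end{equation*}
By \eqref{RL}, and by \eqref{trialcap} with $\xi=\zeta/\sqrt s$,
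\begin{equation*}
I_+(u_\beta)\to\|\hat\beta_P\|^2,\qquad s^{n+\frac d2}\e^{-2s}I_-(u_\beta)\to\int|P+R|^2\e^{-|\zeta|^2}\d\zeta\geq M_n(P).
\end{equation*}
These are limits of Hermitian forms on the $(i+1)$-dimensional space of pairs $(P,R)$, and the second limit is positive definite. So \eqref{maxmin} gives $\liminf s^{n+d/2}\e^{-2s}\rho_i\geq1/(c_{n,j}+\varepsilon)$.

\subsection{Upper bound}
For $u_s\in L^2(J)$ put $F_s=\hat u_s\e^{\im s\omega}\in\cH_Z$. Let $H_s(\zeta)$ be the Taylor polynomial of degree $n$ of $s^{n/2}F_s^\circ(\zeta/\sqrt s)$. Its homogeneous part $P_s$ of degree $n$ is also that of $F_s^\circ$. In the span of the first $i+1$ eigenfunctions we choose $u_s$ with $I_+(u_s)=1$, subject to $i$ linear conditions:
\begin{enumerate}
\item $H_s$ is orthogonal in $L^2(\e^{-|\zeta|^2}\d\zeta)$ to all polynomials of degree less than $n$;
\item $P_s$ is $M_n$-orthogonal to the first $j-1$ eigenvectors of $N_n$.
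\end{enumerate}
Then $\rho_i\leq I_-(u_s)$. By Corollary \ref{cor:cont} for the tent $\cC_Z$, the polynomials $P_s$ are bounded, and by (1) so are the $H_s$. Hence the Taylor coefficients of $F_s^\circ$ of degree less than $n$ tend to zero.

Pass to a subsequence along which $F_s\to F$ weakly and $P_s\to P$. Then $F^\circ=P+\cO(|\xi|^{n+1})$. By (2) and Lemma \ref{lem:two},
\begin{equation*}
c_{n,j}M_n(P)\leq N_n(P)\leq\|F\|^2\leq1 .
\end{equation*}
It remains to compute $I_-(u_s)$ from \eqref{ucap}. On a fixed small ball about $\xi=0$, Cauchy's estimates give
\begin{equation*}
s^{n/2}F_s^\circ(\zeta/\sqrt s)=H_s(\zeta)+\cO(s^{-1/2}|\zeta|^{n+1}).
\end{equation*}
By \eqref{cont}, the rest of $\{\sigma>s^{-2}\}$ contributes $\cO(\e^{(2-\delta)s})$ for some $\delta>0$. The remaining shell is controlled by \eqref{shell}. With (1) and \eqref{hermite} we conclude that
\begin{equation*}
s^{n+\frac d2}\e^{-2s}I_-(u_s)\to M_n(P)\leq1/c_{n,j}.
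\end{equation*}
Every sequence $s\to\infty$ has such a subsequence, so the proof is complete. \qed

\section{Klein-Gordon analysis associated with $K$ -- part 2}\label{s:kg2}
When $k<d$ the tent has a second length scale $\sqrt s$, and we must identify weak limits on that scale. For this we need a converse to the case $\phi=0$ of Lemma \ref{lem:id}.

\begin{prop}\label{prop:glue}
Let $Z\subset S^{d-1}$ be finite, with $0$ in the interior of $\conv Z$. A function $F\in L^2(\Sigma)$ belongs to $\cH_Z$ if and only if, for all $p,p'\in Z$,
\begin{equation}\label{glue}
\int_\Sigma(\epsilon_p-\epsilon_{p'})F\check g\,\d\xi=0\quad\text{ for all }g\in C_c^\infty\big(\{t<x\cdot p\}\cap\{t<x\cdot p'\}\big).
\end{equation}
\end{prop}
\begin{proof}
Let $\widetilde\cH$ be the closed subspace defined by \eqref{glue}. Lemma \ref{lem:id} gives $\cH_Z\subset\widetilde\cH$. Both spaces are invariant under multiplication by transforms of finite measures on $\cC_Z$. Put
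\begin{equation*}
\Sigma_*=\{(\xi,\omega)\in\Sigma:\ \xi\cdot p/\omega>1\text{ for some }p\in Z\},
\end{equation*}
and let $\mathcal M$ be multiplication by $1+\mathbf 1_{\Sigma_*}$. We shall prove that $\mathcal M\widetilde\cH\subset\cH_Z$. This suffices, since $F=\frac12\mathcal M(3-\mathcal M)F$.

\emph{Step 1: free waves.} For $F\in L^2(\Sigma)$ let $U[F]$ be the solution of $\cL U=0$ whose spatial Fourier transform is $\sum_\pm F(\xi,\pm\omega)\e^{\mp\im\omega t}$ for $|\xi|>1$ and zero otherwise. It is bounded in $L^2(\R^d)$, uniformly in $t$. If $b$ is bounded and continuous almost everywhere, then
\begin{equation}\label{velocity}
\big\|b(x/t)\,U[F](\cdot,t)-U[b(\xi/\omega)F](\cdot,t)\big\|_{L^2}\to0,\qquad t\to\pm\infty .
\end{equation}
This is the usual statement that waves move with their group velocity. For $b(x)=\e^{\im\theta\cdot x}$ it holds because multiplication by $b(x/t)$ shifts $\xi$ by $\theta/t$, and $t(\omega(\xi)-\omega(\xi-\theta/t))\to\theta\cdot\xi/\omega$. Fourier inversion gives it for Schwartz $b$. The general case follows by approximation, because $\xi\mapsto\xi/\omega$ is a diffeomorphism on each half of $\Sigma$.

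\emph{Step 2: gluing.} Let $F\in\widetilde\cH$. After multiplying by the transform of an approximate identity in $C_c^\infty(\cC_Z)$, we may assume that $|\xi|^NF\in L^2(\Sigma)$ for all $N$. Then the waves $U_p=U[\epsilon_pF]$ are smooth, and all their derivatives are bounded in $L^2(\R^d)$. Condition \eqref{glue} says that $U_p=U_{p'}$ on $\{t<x\cdot p\}\cap\{t<x\cdot p'\}$. So there is a solution $U$ on the complement of $\cC_Z$ which equals $U_p$ on $\{t<x\cdot p\}$ for every $p\in Z$. For $\varepsilon>0$ and $\vartheta$ as before, put
\begin{equation*}
W=\Big(1-\prod_{p\in Z}\vartheta\Big(1+\frac{t-x\cdot p}{\varepsilon}\Big)\Big)U,\qquad\beta_T=\mathbf 1_{\{t<T\}}\,\cL W .
\end{equation*}
The function $W$ is smooth on $\R^{d+1}$, and $\beta_T$ has compact support in $\cC_Z-(0,2\varepsilon)$. Let $\hat W(\xi,t)$ be the spatial transform of $W$. On $\Sigma$, for large $T$, integration by parts gives
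\begin{equation}\label{duhamel}
\hat\beta_T(\xi,\omega)=\Big[\e^{\im\omega t}(\partial_t-\im\omega)\hat W(\xi,t)\Big]_{t=-T}^{t=T}.
\end{equation}
In particular $\hat\beta_T$ is bounded in $L^2(\Sigma)$, and $\e^{2\im\varepsilon\omega}\hat\beta_T\in\cH_Z$.

\emph{Step 3: the limit $T\to\infty$.} Partition the complement of $\cC_Z$ into polyhedral cones, each contained in one of the sets $\{t<x\cdot p\}$. On each cone apply \eqref{velocity} to $U_p$ and $\partial_tU_p$. The same formula shows that a layer of bounded width around $\partial\cC_Z$ is negligible.

Consider the ray $x=t\xi/\omega$. For $t>0$ it lies in $\{t<x\cdot p\}$ exactly when $\epsilon_p=-1$, and it lies outside $\cC_Z$ exactly when $(\xi,\omega)\in\Sigma_*$. For $t<0$ it lies in $\{t<x\cdot p\}$ exactly when $\epsilon_p=1$, and it is always outside $\cC_Z$. Hence, up to $o(1)$ in $L^2(\R^d)$, the pair $(W,\partial_tW)$ agrees with the Cauchy data of $U[-\mathbf 1_{\Sigma_*}F]$ as $t\to+\infty$, and with those of $U[F]$ as $t\to-\infty$.

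For a free wave $U[G]$, the bracket in \eqref{duhamel} equals $-2\im\omega G$. Therefore $\hat\beta_T\to2\im\omega\mathcal MF$ weakly. Letting $\varepsilon\downarrow0$, we get $\omega\mathcal MF\in\cH_Z$. Finally, multiply by $(\omega+\im\delta)^{-1}$, which is the transform of a finite measure on the positive $t$-axis, and let $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{s:low}
\subsection{Rescaling}
Assume first that the contact is nondegenerate of rank $k$, and put $d'=d-k$. We write
\begin{equation*}
x=y+\sqrt s\,X,\qquad\xi=\eta+\Xi/\sqrt s,\qquad y,\eta\in V,\quad X,\Xi\in V^\perp .
\end{equation*}
The cone $\cC_Z$, the hyperboloid $\Sigma_V$ and the space $\cH_Z$ now refer to $V\times\R$.

Let $B_l=\kappa_l(I-\kappa_l)^{-1}$ and $Q_l(X)=\frac12X\cdot B_lX$. If $p$ is a unit vector near $p_l$ with projection $\theta$ on $p_l^\perp$, then
\begin{equation*}
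h(p)=1+\tfrac12\theta\cdot B_l^{-1}\theta+o(|\theta|^2).
\end{equation*}
For $\theta=\Theta/\sqrt s$ this gives
\begin{equation}\label{tilt}
x\cdot p-s(h(p)-1)\to y\cdot p_l+X\cdot\Theta-\tfrac12\Theta\cdot B_l^{-1}\Theta ,
\end{equation}
locally uniformly in $(y,X,\Theta)$. The right side is largest at $\Theta=B_lX$. Since $h(p)-1\geq C^{-1}\dist(p,Z)^2$, only bounded $\Theta$ matter in \eqref{taus}. Hence, locally uniformly,
\begin{equation}\label{taulim}
\tau_s(y+\sqrt sX)\to\max_l\big(y\cdot p_l+Q_l(X)\big).
\end{equation}
The functions in \eqref{taulim} are convex and the limit is coercive. So the cores $Y$ of $\cT_J$ are uniformly bounded in the variables $(y,X)$, and $|Y|\leq Cs^{d'/2}$.

For fixed $X$, the epigraph of the limit is $\cC_Z+(y_X,t_X)$, where $t_X-y_X\cdot p_l=Q_l(X)$ for all $l$. Averaging with the weights $b_l$ gives
\begin{equation}\label{tX}
t_X=\tfrac12X\cdot AX .
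\end{equation}

Put $r=\sqrt{1-|\Xi|^2/s}$. We define a contraction $\mathcal R_s:L^2(\Sigma)\to L^2(V^\perp;L^2(\Sigma_V))$ by
\begin{equation*}
(\mathcal R_sF)(\Xi)(\eta,\omega)=s^{-\frac{d'}4}r^{\frac k2}F\big(r\eta+\Xi/\sqrt s,\,r\omega\big)\quad\text{for }|\Xi|<\tfrac12\sqrt s,
\end{equation*}
and by zero otherwise. It is isometric on functions supported in $|\Xi|<\frac12\sqrt s$. Let $g\in C_c^\infty$ and $g_s(x,t)=s^{-d'/4}g(y,X,t)$. By dominated convergence, $\mathcal R_s\hat g_s\to\hat g$ in norm, and the norm of $\hat g_s$ on $|\Xi|\geq\frac12\sqrt s$ tends to zero. The same holds for $\check g_s$. Lemma \ref{lem:two} remains valid in these variables, with $sr\omega$ in place of $s\omega$, by the Riemann-Lebesgue lemma for each fixed $\Xi$.

\subsection{Lower bound}\label{ss:lower}
Take $\beta\in C_c^\infty(\operatorname{int}\cC_Z)$ and $\psi\in C_c^\infty(V^\perp)$, and put
\begin{equation*}
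\beta_s(x,t)=s^{-\frac{d'}4}\psi(X)\,\beta(y-y_X,t-t_X).
\end{equation*}
By \eqref{taulim}, this is supported in $\cT_J\cap\{t\leq s\}$ for large $s$. Let $u=u_{\beta_s}$. From \eqref{RL}, \eqref{trialcap}, \eqref{tX} and Plancherel's theorem,
\begin{align*}
I_+(u)&\to(2\pi)^{d'}\|\hat\beta\|^2\,\|\psi\|_{L^2}^2,\\
s^{\frac k2}\e^{-2s}I_-(u)&\to(2\pi)^{d'}\pi^{\frac k2}|\hat\beta(0,\im)|^2\,\big\langle\psi,\e^{-\frac12X\cdot AX}\e^{\Delta}\e^{-\frac12X\cdot AX}\psi\big\rangle .
\end{align*}
By definition, the supremum of $\pi^{k/2}|\hat\beta(0,\im)|^2/\|\hat\beta\|^2$ is $1/C_Z$. The operator in the last line is a tensor product of Mehler kernels. In one variable,
\begin{equation*}
\frac1{\sqrt{4\pi}}\exp\Big(-\frac{(X-X')^2}4-\frac a2(X^2+X'^2)\Big)
\end{equation*}
has the eigenvalues $\e^{-(n+\frac12)w}$, $n\geq0$, where $\cosh w=1+2a$, that is, $\e^{-w/2}=\sqrt{1+a}-\sqrt a$. So the eigenvalues of the operator are the $\mu_i$, and \eqref{maxmin} yields
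\begin{equation}\label{liminf}
\liminf_{s\to\infty}C_Zs^{\frac k2}\e^{-2s}\rho_i\geq\mu_i\qquad\text{for every }i .
\end{equation}

\subsection{Upper bound}
In view of \eqref{liminf}, both assertions of the theorem follow once we show that
\begin{equation}\label{trace}
\limsup_{s\to\infty}C_Zs^{\frac k2}\e^{-2s}\sum_i\rho_i\leq\sum_i\mu_i=\frac{1}{2^{d'}\sqrt{\det A}} .
\end{equation}
The eigenfunctions $u_i$, normalized by $I_+(u_i)=1$, form an orthonormal basis of $L^2(J)$ for the form $I_+$. Therefore
\begin{equation*}
\sum_i\rho_i=\int_{|\xi|<1}R_s(\xi)\,\d\xi,\qquad R_s(\xi)=\sum_i|\hat u_i(\xi)|^2=\max_{I_+(u)=1}|\hat u(\xi)|^2 .
\end{equation*}
We have $R_s\leq|J|(1+\rho_0)$, and $\rho_0\leq Cs^{-k/2}\e^{2s}$ by Theorem \ref{thm:all}. So the shell $\sigma<s^{-d}$, whose volume is $\cO(s^{-2d})$, is negligible. By \eqref{cont} and \eqref{ucap},
\begin{equation*}
R_s(\xi)\leq C\sigma^{-4-d}s^{d'/2}\e^{2s-s|\xi|^2}.
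\end{equation*}
Hence $s^{-d}\leq\sigma\leq\frac12$ is negligible too, and on the rest we may apply Fatou's lemma in the variable $\zeta=\sqrt s\,\xi$. Thus \eqref{trace} follows from the next statement.

\begin{prop}
For each $\zeta\in\R^d$,
\begin{equation*}
\limsup_{s\to\infty}\,s^{-\frac{d'}2}\e^{-2s}R_s(\zeta/\sqrt s)\leq\frac{\e^{-|\zeta|^2}}{\pi^{k/2}C_Z\,(4\pi)^{d'/2}\sqrt{\det A}} .
\end{equation*}
\end{prop}
\begin{proof}
Let $u_s$ attain the maximum defining $R_s(\zeta/\sqrt s)$, and put
\begin{equation*}
F_s=\hat u_s\e^{\im s\omega},\qquad f_s(\eta,\Xi)=s^{-\frac{d'}4}F_s^\circ\big(\eta+\Xi/\sqrt s\big).
\end{equation*}
By \eqref{cont} there is $\delta>0$ such that the $f_s$ are holomorphic and uniformly bounded for $|\eta|<\delta$, $|\Im\Xi|<\delta$, $|\Xi|<\delta\sqrt s$. Starting from any sequence $s\to\infty$, pass to a subsequence along which $f_s\to f$ locally uniformly and $\mathcal R_sF_s\to F$ weakly. Then $\|F\|\leq1$ by Lemma \ref{lem:two}. If $\Xi_0$ is the component of $\zeta$ in $V^\perp$, then \eqref{ucap} gives
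\begin{equation}\label{Rlim}
s^{-\frac{d'}2}\e^{-2s}R_s(\zeta/\sqrt s)\to\e^{-|\zeta|^2}|f(0,\Xi_0)|^2 .
\end{equation}

The domain $\Omega$ lies in the prism $\{y\cdot p_l<1\text{ for all }l\}$. So for almost every $\Xi$ the function $(\mathcal R_sF_s)(\Xi)$ is the transform of a distribution admissible for $\cC_Z$. For $|\Xi|<\frac12\sqrt s$ its value at $(\eta,\omega)=(0,\im)$ is $r^{k/2}f_s(0,\Xi)$. Evaluation at this point is a bounded functional on $\cH_Z$. Hence $F\in L^2(V^\perp;\cH_Z)$, and $f(0,\Xi)=F(\Xi)^\circ(0)$ almost everywhere. Let $\Phi(X)\in\cH_Z$ be the unitary inverse Fourier transform of $F$ in $\Xi$. We claim that
\begin{equation}\label{claim}
\e^{\im\eta\cdot y_X-\im\omega t_X}\,\Phi(X)\in\cH_Z\qquad\text{for almost every }X .
\end{equation}

Fix $p_l,p_{l'}\in Z$ and $g\in C_c^\infty(V\times\R)$. Let $O$ be the open set of those $X$ for which
\begin{equation*}
\operatorname{supp}g\subset\{t<y\cdot p_l+Q_l(X)\}\cap\{t<y\cdot p_{l'}+Q_{l'}(X)\}.
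\end{equation*}
Take $X_0\in O$. Let $p_l^s\to p_l$ and $p_{l'}^s\to p_{l'}$ be the unit vectors in \eqref{tilt} with $\Theta=B_lX_0$ and $\Theta=B_{l'}X_0$. If $\psi\in C_c^\infty$ is supported close enough to $X_0$, then for large $s$ the function $g_s=s^{-d'/4}g(y,t)\psi(X)$ is supported in
\begin{equation*}
\{t<x\cdot p-s(h(p)-1)\}\qquad\text{for both }p=p_l^s\text{ and }p=p_{l'}^s .
\end{equation*}
Lemma \ref{lem:id} for the tent $\cT_J$, with $\phi=0$, gives
\begin{equation*}
\int_\Sigma\big(\epsilon_{p_l^s}-\epsilon_{p_{l'}^s}\big)F_s\,\check g_s\,\d\xi=0 .
\end{equation*}
Now apply $\mathcal R_s$. The signs converge almost everywhere to $\epsilon_{p_l}$ and $\epsilon_{p_{l'}}$ on $\Sigma_V$, so the factor multiplying $\mathcal R_sF_s$ converges in norm. In the limit,
\begin{equation*}
\int_{V^\perp}\psi(X)\int_{\Sigma_V}(\epsilon_{p_l}-\epsilon_{p_{l'}})\,\Phi(X)\,\check g\,\d\eta\,\d X=0 .
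\end{equation*}
The inner integral therefore vanishes almost everywhere on $O$. Letting $g$ run through a countable dense family, we see that for almost every $X$ the function in \eqref{claim} satisfies \eqref{glue}. Proposition \ref{prop:glue}, in dimension $k$, proves the claim.

By \eqref{claim}, \eqref{tX} and the definition of $C_Z$,
\begin{equation*}
|\Phi(X)^\circ(0)|^2\leq\frac{\e^{-X\cdot AX}}{\pi^{k/2}C_Z}\,\|\Phi(X)\|^2 .
\end{equation*}
The continuous function $f(0,\cdot)$ is the unitary Fourier transform of $\Phi(\cdot)^\circ(0)$. Since $\int\|\Phi(X)\|^2\d X\leq1$, the Cauchy-Schwarz inequality gives
\begin{equation*}
|f(0,\Xi_0)|^2\leq\frac{1}{\pi^{k/2}C_Z(2\pi)^{d'}}\int\e^{-X\cdot AX}\d X=\frac{1}{\pi^{k/2}C_Z\,(4\pi)^{d'/2}\sqrt{\det A}} .
\end{equation*}
Together with \eqref{Rlim} this completes the proof.
\end{proof}

\subsection{Polytopes}\label{ss:poly}
Let $\Omega$ be a polytope, with the origin in the relative interior of its set of incenters. Near the origin that set coincides with $\{x:x\cdot p\leq0\text{ for all }p\in Z\}$, which must therefore be a subspace $V^\perp$. Consequently $Z$ spans $V$, and $0$ is an interior point of $\conv Z$ in $V$. If $V=\R^d$, Theorem \ref{thm:full} applies.

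Otherwise \eqref{taulim} holds with all $Q_l=0$. The argument of Subsection \ref{ss:lower}, with $A=0$, gives \eqref{liminf} with $\mu_i=1$, because all max-min values of $\e^\Delta$ equal $1$. For the converse, $\Omega$ lies in the prism over $T=\{y\in V:y\cdot p<1\text{ for all }p\in Z\}$. Fix the component of $\xi$ in $V^\perp$, and apply \eqref{maxmin} in dimension $k$ to the sets $rsT\subset sT$, $0<r\leq1$. This gives $\rho_0(s\Omega)\leq\rho_0(sT)$. By Theorem \ref{thm:full}, $C_Zs^{k/2}\e^{-2s}\rho_0(sT)\to1$. \qed

\section{Extraction of large gap asymptotics}\label{s:det}
We prove Corollary \ref{cor:det} from \eqref{product}. In the setting of Theorem \ref{thm:full}, the finitely many factors with $n+\frac d2\leq\chi$ are given by that theorem. Any fixed further factor is $1+o(1)$. Let $i_1$ be the first index of a level $n_1>\chi+\frac d2$. Then
\begin{equation*}
\e^{-v}\sum_{i\geq i_1}\rho_i\leq\frac{\e^{-v}\operatorname{tr}K}{1-\lambda_{i_1}}=\cO\big(s^{\chi+\frac d2-n_1}\big)=o(1).
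\end{equation*}
This proves the first formula.

The second follows from the convergence in $\ell^1$ in Theorem \ref{thm:low}. That convergence also passes to the elementary symmetric functions of the $\rho_i$, which are the ratios $E(n;J)/E(0;J)$. The third formula is then Euler's identity
\begin{equation*}
\prod_{i\geq0}\big(1+zq^{2i+1}\big)=\sum_{n\geq0}\frac{q^{n^2}z^n}{(1-q^2)\cdots(1-q^{2n})} .
\end{equation*}

\appendix
\section{Solving the extremal problem for two and three points}\label{app}
For $k=1$, comparison of Theorem \ref{thm:full} with \eqref{fuchs} gives $C_Z=4\sqrt\pi$.

Let now $Z=\{p_0,p_1,p_2\}\subset S^1$. Let $\alpha_j$ be the angle of the circumscribed triangle opposite to the side through $p_j$. The chord joining the two points other than $p_j$ has length $l_j=2\cos\frac{\alpha_j}2$.

\subsection{Uniformization}
Define linear coordinates $W_j$ and $w_j$ by
\begin{equation*}
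-\im\xi\cdot x+\im\omega t=-\sum_jW_j(t-x\cdot p_j),\qquad w_j=\frac{l_0l_1l_2}{l_j^2}W_j .
\end{equation*}
Then $\sum W_j=-\im\omega$ and $\sum W_jp_j=-\im\xi$, and one finds
\begin{equation*}
|\xi|^2-\omega^2=w_0w_1+w_1w_2+w_2w_0,\qquad\d\xi\,\d\omega=\tfrac12|\d w_0\,\d w_1\,\d w_2| .
\end{equation*}
Real $(\xi,\omega)$ correspond to imaginary $w$. The transforms of functions in $C_c^\infty(\cC_Z)$ decay rapidly on the closure of $\mathbb{H}^3=\{\Re w_j>0\}$.

Put $w_j=\tan\theta_j$. This maps the strip $0<\Re\theta_j<\frac\pi2$ conformally onto the right half-plane, and
\begin{equation*}
\cos(\theta_0+\theta_1+\theta_2)=(1-w_0w_1-w_1w_2-w_2w_0)\prod_j\cos\theta_j .
\end{equation*}
Up to a null set, $\Sigma$ therefore splits into a part $\Sigma'$ where $\sum\theta_j=\frac\pi2$ and a part where $\sum\theta_j=\frac{3\pi}2$. The part $\Sigma'$ consists of the three planes lying over the vertices of the base of the tube
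\begin{equation*}
\mathcal U=\Big\{\theta\in\mathbb{C}^3:\ \theta_0+\theta_1+\theta_2=\frac\pi2,\ \ \Re\theta_j>0\Big\}.
\end{equation*}
On $\Sigma'$,
\begin{equation*}
\d\xi=|\omega|\,\frac{|\d w_1\,\d w_2|}{|w_1+w_2|}=|\Psi|\,|\d\theta_1\,\d\theta_2|,\qquad\Psi=\frac{W_0+W_1+W_2}{\cos\theta_0\cos\theta_1\cos\theta_2}.
\end{equation*}
The function $\Psi$ is holomorphic, zero-free and of polynomial growth on $\mathbb{H}^3$.

The points $(\xi,\im\sigma)$ with $|\xi|<1$ lie in $\mathcal U$. At $\xi=0$ we have $W_j=\sin\alpha_j/\sum_l\sin\alpha_l$. Since $\sum_l\sin\alpha_l=4\prod_l\cos\frac{\alpha_l}2$, this gives $\theta_j=\frac{\alpha_j}2$.

\subsection{The reproducing kernel}
Let $H^2(\mathcal U)$ be the space of functions $G(\theta)=\int_{\R^2}g(z)\e^{z_1\theta_1+z_2\theta_2}\d z$ with finite norm
\begin{equation*}
\int_{\Sigma'}|G|^2\,|\d\theta_1\,\d\theta_2|=(2\pi)^2\int_{\R^2}|g|^2\big(1+\e^{\pi z_1}+\e^{\pi z_2}\big)\d z .
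\end{equation*}
By Dirichlet's integral, its reproducing kernel is
\begin{equation*}
\frac1{(2\pi)^2}\int_{\R^2}\frac{\e^{z_1(\theta_1+\overline{\theta_1'})+z_2(\theta_2+\overline{\theta_2'})}}{1+\e^{\pi z_1}+\e^{\pi z_2}}\,\d z=\frac1{4\pi^4}\prod_{j=0}^2\Gamma\Big(\frac{\theta_j+\overline{\theta_j'}}\pi\Big).
\end{equation*}

If $\beta\in C_c^\infty(\cC_Z)$, then $G=\Psi^{1/2}\hat\beta$ is holomorphic in $\mathcal U$, and bounded and continuous on its closure. Multiplying by $\exp(\varepsilon\sum\theta_j^2)$, shifting contours and letting $\varepsilon\downarrow0$ shows that $G\in H^2(\mathcal U)$. Its norm is at most $\|\hat\beta\|$.

Conversely, let $G$ be a polynomial in $\theta$ times $\exp(\sum\theta_j^2)$. Such functions are dense in $H^2(\mathcal U)$. Define on $\mathbb{H}^3$
\begin{equation*}
F=\Psi^{-\frac12}\,G\cdot\Big(\frac32-\frac{\theta_0+\theta_1+\theta_2}\pi\Big).
\end{equation*}
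The last factor equals $1$ on $\mathcal U$ and $\Sigma'$, and it vanishes on the rest of $\Sigma$. So $\|F\|$ equals the norm of $G$.

To see that $F\in\cH_Z$, multiply it by $\omega/(\omega+\im\varepsilon)$ and by the transform of an approximate identity in $C_c^\infty(\cC_Z)$. The product is holomorphic in $\mathbb{H}^3$, and continuous and rapidly decreasing on the closure. Its translates by $(\delta,\delta,\delta)$, $\delta>0$, are thus transforms of Schwartz functions supported in $\cC_Z$, and so belong to $\cH_Z$. Let $\delta\downarrow0$ and then remove the two factors. Dominated convergence gives $F\in\cH_Z$ and $F^\circ=\Psi^{-1/2}G$.

We conclude that the functions $F^\circ$, $F\in\cH_Z$, with the quotient norm, form the space $\Psi^{-1/2}H^2(\mathcal U)$. Its reproducing kernel is
\begin{equation}\label{szego}
S(\xi,\xi')=\frac{1}{4\pi^4\,\Psi(\xi)^{\frac12}\,\overline{\Psi(\xi')^{\frac12}}}\prod_{j=0}^2\Gamma\Big(\frac{\theta_j(\xi)+\overline{\theta_j(\xi')}}\pi\Big).
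\end{equation}
Its Taylor coefficients at $0$ determine all the forms $N_n$. In particular $C_Z=1/(\pi S(0,0))$. Since $\Psi(0)^{-1}=\prod_j\cos\frac{\alpha_j}2$, this is \eqref{triangle}. \qed

\end{document}
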